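\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\ca}{\mathcal A}
\newcommand{\cf}{\mathcal F}
\newcommand{\cb}{\mathcal B}

\begin{document}

\title[Attractors for the viscous Camassa-Holm equation]
{Attractors for the viscous Camassa-Holm equation with arbitrary continuous viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the forced Camassa-Holm equation with viscosity term $\p_x(a(x)u_x)$. In the periodic case we prove that a finite dimensional global attractor exists for every positive continuous $a$, and that all solutions enter one ball of $H^1$ by time one. This removes the smallness condition on $a'$ in a theorem of Stanislavova and Stefanov and answers their question. Small jumps of $a$ are allowed as well, but large ones are not: for a viscosity taking two positive values, solutions can blow up in finite time. For the damped equation on the whole line, a condition on $a$ near infinity suffices, and we show that it cannot be omitted.
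\end{abstract}

\maketitle

\section{Introduction}

The Camassa-Holm equation \cite{CH} is a model of shallow water waves which conserves the $H^1$ norm and exhibits wave breaking \cite{CE}. Xin and Zhang \cite{XZ} constructed global weak solutions by adding a constant viscosity and letting it tend to zero. Viscosities that depend on position were considered by Coclite, Holden and Karlsen \cite{CHK}. We are concerned with the long time behavior of
\begin{equation}\label{eq}
u_t+uu_x+P_x=\p_x(a(x)u_x)+g(x),\qquad P=(1-\p_x^2)^{-1}\big(u^2+\tfrac12u_x^2\big).
\end{equation}
Throughout, $g\in L^2$, and $a$ is measurable with
\begin{equation}\label{ell}
\ve\le a(x)\le 1/\ve
\end{equation}
for some $\ve>0$.

The closest earlier work is that of Stanislavova and Stefanov \cite{SS}. They take period one, $a\in C^2$, and $g$ and $u$ of mean zero. Assuming that $\|a'\|_{L^\infty}/\ve$ is sufficiently small, they prove that \eqref{eq} has a global attractor in $H^1$, which is bounded in $B^2_{2,\infty}$ \cite[Theorems 2 and 3]{SS}. They ask whether the smallness is needed, and raise the possibility of unbounded orbits in its absence. Later work has treated coupled systems \cite{TX} and stochastic perturbations \cite{HKP,APT}, but we know of no answer to this question.

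The difficulty is visible in the $H^1$ energy identity. The viscosity contributes $-\int (au_{xx}^2+a'u_xu_{xx}+au_x^2)$, which has no sign in general, and the nonlinearity contributes nothing. We shall use a different functional, for which the nonlinearity is strongly dissipative.

Let $\T=\R/L\mathbf Z$, where $L>0$ is arbitrary. If $\int_\T g=0$, which is necessary for bounded orbits, the mean of $u$ is conserved. For $\bar u\in\R$, let $X_{\bar u}$ be the set of functions in $H^1(\T)$ with mean $\bar u$. Our main result is the following.

\begin{theorem}\label{th1}
There is $\gamma_L>0$, depending only on $L$, with the following property. Let $a$ satisfy \eqref{ell} and
\begin{equation}\label{hyp}
\inf_{b\in C(\T)}\|a-b\|_{L^\infty}<\gamma_L\,\ve .
\end{equation}
In particular, $a$ may be any positive continuous function. Let $g\in L^2(\T)$ have mean zero and let $\bar u\in \R$. Then for every $u_0\in X_{\bar u}$ the solution of \eqref{eq} is global, and
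\begin{equation}\label{univ}
\|u(t)\|_{H^1}\le C(1+t^{-3}),\qquad t>0,
\end{equation}
where $C=C(a,g,L,\bar u)$ does not depend on $u_0$. The solution semigroup has a global attractor $\ca$ in $X_{\bar u}$, which attracts all of $X_{\bar u}$ uniformly.
\end{theorem}

Next, we describe the attractor. Write $Au=-\p_x(au_x)$, with domain $D(A)=\{u\in H^1: au_x\in H^1\}$.

\begin{theorem}\label{th2}
The attractor $\ca$ has finite fractal dimension in $H^1$ and is compact in $D(A)$. In particular, if $a$ is Lipschitz, then $\ca$ is compact in $H^2(\T)$. If $a$ is smooth and $0<s\le1$, then an element of $\ca$ belongs to $H^{2+s}$ if and only if $g\in H^s$.
\end{theorem}

It is natural to ask whether \eqref{ell} alone is enough in Theorem \ref{th1}. It is not, even for step functions, and what fails is global existence itself.

\begin{theorem}\label{th3}
For every $L$ there are $d\in(0,L/4)$ and $\nu_0>1$ such that the following holds. Let $\nu\ge\nu_0$, $g=0$, and
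$$
a(x)=\nu\ \text{ for } |x|<d,\qquad a(x)=1\ \text{ for } d\le|x|\le L/2 .
$$
Then there are smooth odd data for which the $H^1$ norm of the solution of \eqref{eq} blows up in finite time.
\end{theorem}

\noindent{\bf Remark.} For this family, $\nu$ close to $1$ gives an attractor and large $\nu$ gives blow-up. We do not determine what happens for intermediate $\nu$, and our value of $\gamma_L$ is not optimized.

On the whole line we follow \cite{SS} and add damping $\mu>0$:
\begin{equation}\label{eqR}
u_t+\mu u+uu_x+P_x=\p_x(a(x)u_x)+g(x).
\end{equation}
Theorem 4 of \cite{SS} gives an attractor if $\|a'\|_{L^\infty}/\ve$ is small, or if $a''\le 2a$ on all of $\R$. Here the answer differs from the periodic one.

\begin{theorem}\label{th4}
Let $\mu>0$.
\begin{itemize}
\item[(i)] Let $a$ be Lipschitz and satisfy \eqref{ell}. Assume that $|a'|\le 2a$ outside a bounded interval, or that $a\in C^2$ and $a''\le2a$ outside a bounded interval. Then for every $g\in L^2(\R)$, equation \eqref{eqR} is globally well-posed in $H^1(\R)$ and has a global attractor, which is bounded in $H^2(\R)$.
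\item[(ii)] There is a smooth, positive, periodic $a$ for which the steady states of \eqref{eqR} with $g=0$ form an unbounded subset of $H^1(\R)$. In particular, there is no global attractor.
\end{itemize}
\end{theorem}

Let us indicate the idea behind Theorem \ref{th1}. For constant viscosity, the term $-u_x^2/2$ in the equation for $u_x$ gives an upper bound on $u_x$, as in \cite{XZ}. To make such a bound uniform, we compare $u_x$ with $|u|$. This comparison, and the pressure inequality behind it, come from Brandolese's work on wave breaking \cite{Br}. When $a$ is only continuous, the usual test functions for a one-sided bound produce derivatives of $a$. We use solutions of an obstacle problem instead. The resulting functional is a one-sided, dual version of the Rudin-Osher-Fatemi functional \cite{ROF}.

Section \ref{s2} contains preliminaries. The one-sided estimate is proved in Section \ref{s3}, and Theorems \ref{th1} and \ref{th2} are deduced in Section \ref{s4}. Section \ref{s5} is devoted to blow-up, and Section \ref{s6} to the whole line.

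\section{Preliminaries}\label{s2}

We write $q=u_x$, $\si=aq$, $F(u)=uq+P_x$, and $\|\cdot\|_p$ for the $L^p$ norm.

\subsection{Local well-posedness}
On $\T$ or $\R$, the operator $A$ is self-adjoint and nonnegative, with form domain $H^1$. Since $\p_x(1-\p_x^2)^{-1}$ maps $L^1$ to $L^2$, the map $F:H^1\to L^2$ is Lipschitz on bounded sets. The standard theory of semilinear parabolic equations \cite[Sections 3.3--3.5]{He} therefore gives the following.

\begin{lemma}\label{loc}
Assume \eqref{ell}. For $u_0\in H^1$, each of \eqref{eq}, \eqref{eqR} has a unique maximal solution
$$
u\in C([0,T^*),H^1)\cap C^1((0,T^*),H^1)\cap C((0,T^*),D(A)),
$$
which depends continuously on $u_0$. If $T^*<\infty$, then $\|u(t)\|_{H^1}\to\infty$ as $t\to T^*$. For every $R$ there are $\tau,C>0$ such that solutions $u,v$ with data of $H^1$ norm at most $R$ exist on $[0,\tau]$ and satisfy
$$
\|u_t(\tau)\|_{H^1}+\|u(\tau)\|_{D(A)}\le C,\qquad \|u(\tau)-v(\tau)\|_{D(A^{3/4})}\le C\|u_0-v_0\|_{H^1}.
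$$
\end{lemma}

\subsection{The pressure}
We have $P_{xx}=P-u^2-q^2/2$, and hence
$$
(1\mp\p_x)\big(P\pm P_x-\tfrac12u^2\big)=\tfrac12(u\pm q)^2 .
$$
The operators $(1\mp\p_x)^{-1}$ preserve positivity. This gives the known inequality (see \cite{Br})
\begin{equation}\label{press}
P-|P_x|\ge \tfrac12 u^2 .
\end{equation}

\subsection{An obstacle problem}
The next lemma is classical, see \cite[Chapter IV]{KS}. We include the short proof.

\begin{lemma}\label{obs}
Let $f\in L^2(\T)$ and $\de>0$. The functional $\int (f\phi-\frac\de2\phi_x^2)$ has a maximizer $\phi\in H^2$ over $\{\phi\in H^1(\T):0\le\phi\le1\}$. With $\Omega=\{0<\phi<1\}$, we have almost everywhere
$$
-\de\phi_{xx}=f\mathbf 1_\Omega,\qquad f\ge0\text{ on }\{\phi=1\},\qquad f\le0\text{ on }\{\phi=0\}.
$$
\end{lemma}

\begin{proof}
Subtract $\frac j2\int\operatorname{dist}(\phi,[0,1])^2$ from the functional and maximize over $H^1$. The maximizer solves $-\de\phi_j''+\beta_j(\phi_j)=f$, where $\beta_j(s)=j(s-1)_+-j(-s)_+$. As $\beta_j$ is nondecreasing,
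$$
\de^2\|\phi_j''\|_2^2+\|\beta_j(\phi_j)\|_2^2\le\|f\|_2^2 .
$$
A subsequence converges uniformly, and weakly in $H^2$, to some $\phi$ with $0\le\phi\le1$. The function $f+\de\phi''$ is nonnegative where $\phi>0$ and nonpositive where $\phi<1$. By concavity, $\phi$ is a maximizer. Finally, $\phi''=0$ a.e.\ outside $\Omega$.
\end{proof}

\subsection{Attractors}\label{att}
We use two standard facts. First, a continuous semigroup $S(t)$ which has a bounded absorbing set and is asymptotically compact has a global attractor \cite[Chapter I]{Te}. Second, let $\ca$ be bounded in a Banach space $X$, with $S(\tau)\ca=\ca$. If $S(\tau)$ is Lipschitz from $\ca$ into a space compactly embedded in $X$, then $\ca$ has finite fractal dimension in $X$ \cite{MP}.

\section{A one-sided estimate for the slope}\label{s3}

Set
$$
\eta=10^{-4}(1+Le^L)^{-4},\qquad \gamma_L=\eta^2/4,\qquad \de=\gamma_L\ve .
$$
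By \eqref{hyp}, there is $b\in C^1(\T)$ with $\|a-b\|_\infty\le\de$. Write $g=G'$ with $G\in H^1(\T)$. For a constant $\kappa\ge1$, to be chosen below, put
$$
\Theta=\Theta(u)=\sqrt{u^2+\kappa^2},\qquad z=q-\Theta,\qquad M(t)=\max_x\Theta .
$$
Primes on $\Theta$ denote derivatives in $u$, so that $|\Theta'|\le1$ and $0\le\Theta''\le1/\kappa$. In this section and the next, constants do not depend on $u_0\in X_{\bar u}$.

\begin{proposition}\label{key}
If $\kappa$ is large enough, then for $0<t_0<t<T^*$ with $t\le t_0+1$,
$$
\int_{t_0}^t\int_\T z_+^4\le C(1+t_0^{-3}).
$$
\end{proposition}

For $k>0$, define
$$
\cf_k(t)=\max_{0\le\phi\le1}\int\Big((z-k)\phi-\frac\de2\phi_x^2\Big),\qquad \cb(t)=\int_0^\infty k\,\cf_k(t)\,dk .
$$
Since $0\le\cf_k\le\int(z-k)_+$, we have
\begin{equation}\label{Bup}
0\le\cb\le\frac16\int z_+^3 .
\end{equation}
By Lemma \ref{loc}, $z\in C^1((0,T^*),L^2)$, and $z$ is bounded on compact time intervals. Thus $\cf_k$ and $\cb$ are locally Lipschitz in $t$.

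Fix $k$ and a time at which $\cf_k$ is differentiable. Let $\phi$ and $\Omega$ be given by Lemma \ref{obs} with $f=z-k$. The same $\phi$ is admissible at nearby times, so
\begin{equation}\label{der}
\cf_k'=\int\phi z_t=-\int(\phi_x+\Theta'\phi)\big(\si_x+G_x-uq-P_x\big).
\end{equation}
Introduce
$$
r=-\de\phi_{xx}=(z-k)\mathbf 1_\Omega,\qquad N=k+M,\qquad V=\int r^2+N^2|\Omega| .
$$
On $\Omega$ we have $q=k+\Theta+r$, while $\phi_x=\phi_{xx}=0$ a.e.\ outside $\Omega$. Since $\de\int\phi_x^2=\int\phi r$ and $N\ge\kappa$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{V}
\de N\int\phi_x^2\le N\int|r|\le \frac V2,\qquad \int(N+|q|)|\phi_x|\le C\kappa^{-1/2}V .
\end{equation}
Until $\kappa$ is fixed, the constants $C$ are independent of $\kappa$ and $k$.

\subsection{Nonlinearity terms}
By \eqref{press},
$$
\int(\phi_x+\Theta'\phi)P_x=\int\phi\big(u^2+\tfrac12q^2-P+\Theta'P_x\big)\le\frac12\int\phi(q^2+\Theta^2).
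$$
For the transport term, use $q\phi_x=(k+\Theta-\de\phi_{xx})\phi_x$ and integrate by parts:
$$
\int(\phi_x+\Theta'\phi)uq=-\int\phi q(k+\Theta)+\frac\de2\int q\phi_x^2 .
$$
As $\int\phi_{xx}\phi_x^2=0$, the last term equals $\frac\de2\int(k+\Theta)\phi_x^2\le V/4$. Adding, and using $q\ge z$, we get
\begin{equation}\label{nl}
\int(\phi_x+\Theta'\phi)(uq+P_x)\le\int\phi\big(\tfrac12z^2-kz\big)+\frac V4 .
\end{equation}

\subsection{Viscosity and forcing terms}
The remaining part of \eqref{der} is
\begin{equation}\label{visc}
\int(aq+G)\big(\phi_{xx}+\Theta'\phi_x+\Theta''q\phi\big).
\end{equation}
Its principal term is
\begin{align*}
\int aq\phi_{xx}&=-\frac1\de\int ar^2+\int(a-b)(k+\Theta)\phi_{xx}-\int\big(b'(k+\Theta)+b\Theta'q\big)\phi_x\\
&\le-\frac\ve\de\int r^2+\frac V2+C\kappa^{-1/2}V,
\end{align*}
by $|a-b|\le\de$ and \eqref{V}. This is the only place where \eqref{hyp} is used. Again by \eqref{V}, the terms $G\phi_{xx}$ and $(aq+G)\Theta'\phi_x$ contribute at most $C\kappa^{-1/2}V$. The terms with $\Theta''$ contribute at most $C\kappa^{-1}\int\phi(z^2+M^2)$. We now fix $\kappa$ so large that \eqref{visc} is at most
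\begin{equation}\label{visc2}
-\frac\ve\de\int r^2+\frac34V+\eta\int\phi(z^2+M^2).
\end{equation}

\subsection{Conclusion of the argument}
Let $p_k=\frac12z^2-kz+\eta(z^2+M^2)$. From \eqref{nl} and \eqref{visc2},
$$
\cf_k'\le-\frac\ve\de\int r^2+V+\int\phi p_k .
$$
By Lemma \ref{obs}, $\phi=\mathbf 1_{\{z>k\}}$ a.e.\ outside $\Omega\cup\{z=k\}$. On $\Omega\cup\{z=k\}$ we have $\frac12z^2-kz=\frac12(r^2-k^2)$, so that $|p_k|\le r^2+N^2$. Put $B_k=\{x:|z-k|\le\eta N\}$. Then
$$
\int\phi p_k\le\int_{z>k}p_k+V+N^2|B_k|,\qquad V\le(1+\eta^{-2})\int r^2+N^2|B_k| .
$$
Since $\ve/\de=4\eta^{-2}$, the terms with $r^2$ are absorbed, and
\begin{equation}\label{Fk}
\cf_k'\le\int_{z>k}p_k+3N^2|B_k| .
\end{equation}
The right-hand side no longer involves $\phi$. We integrate \eqref{Fk} in time, and then against $k\,dk$. For $z>0$,
$$
\int_0^zk\big(\tfrac12z^2-kz\big)dk=-\frac{z^4}{12}.
$$
If $x\in B_k$, then $N\le2(z_++M)$. So for fixed $x$, such $k$ lie in an interval of length $4\eta(z_++M)$. It follows that, for a.e.\ $t$,
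\begin{equation}\label{B1}
\cb'\le-\frac1{12}\int z_+^4+97\eta\int(z_++M)^4 .
\end{equation}

It remains to bound $M$. There is a point where $u=\bar u$, and $u_x\le|u|+\kappa+z_+$. Apply Gronwall's inequality to $u_+$ to the right of this point, and to $(-u)_+$ to the left of it. This gives
\begin{equation}\label{M}
M\le e^L\|z_+\|_1+C .
\end{equation}
Hence $\int(z_++M)^4\le2(1+Le^L)^4\int z_+^4+C$. By the choice of $\eta$, \eqref{B1} becomes
\begin{equation}\label{B2}
\cb'+\frac1{24}\int z_+^4\le C .
\end{equation}
Together with \eqref{Bup}, this yields $\cb'+c\cb^{4/3}\le C$. Therefore $\cb(t)\le C(1+t^{-3})$, whatever the initial data. Integrating \eqref{B2} over $(t_0,t)$ proves Proposition \ref{key}.

\section{Global attractors: the periodic case}\label{s4}

\subsection{Uniform boundedness: proof of \eqref{univ}}
Let $J=1+\|q\|_1=1+2\|q_+\|_1$. By \eqref{M}, $J\le C(1+\|z_+\|_4)$. Given $t<T^*$, put $h=\frac12\min(1,t)^3$. Proposition \ref{key} gives
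\begin{equation}\label{J}
\int_{t-h}^tJ^2\le h^{1/2}\Big(\int_{t-h}^tJ^4\Big)^{1/2}\le C .
\end{equation}
The quantity $Y=\int aq^2$ satisfies
$$
\tfrac12Y'+\|\si_x\|_2^2=\int\si_x(uq-g)-\int\si P_{xx}.
$$
We have $\|u\|_\infty\le CJ$ and $\|P_{xx}\|_1\le C(1+\|q\|_2^2)\le CJ(1+\|\si\|_\infty)$. Since $\int\si/a=0$, the function $\si$ has a zero, so $\|\si\|_\infty^2\le2\|\si\|_2\|\si_x\|_2$. By Young's inequality,
$$
Y'+\|\si_x\|_2^2\le CJ^2(1+Y).
$$
Also $Y\le\|q\|_1\|\si\|_\infty\le CJ\|\si_x\|_2$. Thus $Z=1+Y$ satisfies $Z'+cJ^{-2}Z^2\le CJ^2Z$, that is,
$$
(1/Z)'\ge cJ^{-2}-CJ^2/Z .
$$
By \eqref{J} and the Cauchy-Schwarz inequality, $1/Z(t)\ge c\int_{t-h}^tJ^{-2}\ge ch^2$. This proves \eqref{univ} for $t<T^*$, and hence $T^*=\infty$.

\subsection{Existence and regularity of the attractor}
By \eqref{univ} and Lemma \ref{loc}, the set $S(2)X_{\bar u}$ is bounded in $D(A)$. The embedding $D(A)\subset H^1$ is compact, because $q=\si/a$ and $H^1(\T)\subset L^2$ is compact. So all of $X_{\bar u}$ is absorbed by a compact set, and Theorem \ref{th1} follows.

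The embedding $D(A^{3/4})\subset H^1$ is compact as well. By Lemma \ref{loc} and Section \ref{att}, $\ca$ has finite fractal dimension. By invariance, each $u\in\ca$ satisfies
$$
Au=g-F(u)-u_t,
$$
where $u_t$ ranges over a bounded subset of $H^1$. Since $F(\ca)$ is compact in $L^2$, the set $\ca$ is compact in $D(A)$. If $a$ is Lipschitz, then $D(A)=H^2$ and $F(u)\in H^1$, so $Au-g\in H^1$. For smooth $a$, elliptic regularity gives the last assertion of Theorem \ref{th2}.

\section{Blow-up for a discontinuous viscosity}\label{s5}

In this section we prove Theorem \ref{th3}. We shall see that the flow presses a thin layer of positive slope against each side of the very viscous interval $(-d,d)$. The pressure created by these layers accelerates the flow, which makes the layers steeper.

Let $\ell=L/2$ and $d<\min(1,\ell/2)$. The parameters are chosen in the following order: $d$ small, then $\nu$ large, then the amplitude $m_0$ of the data large. Unless stated otherwise, constants depend only on $L$.

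\subsection{The setup}
Odd data give odd solutions, so we work on $(0,\ell)$. The functions $u$, $u_t$, $P_x$ vanish at both endpoints. Put
$$
E=\int_0^\ell q^2,\qquad Y=\int_0^\ell aq^2\ge E,\qquad m(t)=m_0+\int_0^t\!\int_0^dP .
$$
The periodic kernel of $(1-\p_x^2)^{-1}$ lies between two positive constants, and $u^2\le CE$. Hence $cE\le P\le CE$ and
\begin{equation}\label{m}
c\,dE\le m'\le C\,dE,\qquad \|P\|_\infty\le Km',\qquad K=C/d\ge1 .
\end{equation}
Since $P_x(0)=0$,
\begin{equation}\label{force}
m'-P_x(x)=\int_0^x\big(u^2+\tfrac12q^2\big)-\int_d^xP .
\end{equation}

Let $\omega_0,\omega_1$ be smooth functions with values in $[0,1]$. We require that $\omega_0=0$ near $0$ and $\omega_0=1$ on $[d/2,d]$, and that $\omega_1=1$ near $0$ and $\omega_1=0$ on $[\frac1{100},\infty)$. The initial datum is the odd function with
$$
u_0=-m_0\omega_0(x)\ \text{ on }[0,d],\qquad u_0=-m_0\omega_1(m_0(x-d))\ \text{ on }[d,\ell].
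$$
For large $m_0$ we have $Y(0)\le Cm_0^3$. The maximum principle, \eqref{press} and \eqref{m} give
\begin{equation}\label{sup}
\|u(t)\|_\infty\le m_0+\int_0^t\|P_x\|_\infty\le Km(t).
\end{equation}

We also need a version of $m$ with limited growth rate. Let $\beta=10^{-3}$ and define $n(t)>0$ by
\begin{equation}\label{n}
n(t)^{-2}=\max_{0\le t_1\le t}\big[m(t_1)^{-2}-2\beta(t-t_1)\big].
\end{equation}
Then $n^{-2}$ is nonincreasing and $n^{-2}+2\beta t$ is nondecreasing. So $n$ is locally Lipschitz, $0\le n'\le\beta n^3$, and $m_0\le n\le m$.

We argue by continuity. Suppose that on an interval $[0,t^*]\subset[0,T^*)$,
\begin{equation}\label{boot}
|u(t,d)+m(t)|\le \frac{n(t)}{100}.
\end{equation}
The left-hand side vanishes at $t=0$. We will show that \eqref{boot} improves, and that it implies $m'\ge c(d)m^3$. All times below lie in $[0,t^*]$.

\subsection{Energy estimates}
Let $\Phi\in C^2(\R)$ satisfy $\Phi(0)=\Phi'(0)=0$ and $1\le\Phi''\le3$. Put $\Psi(\si)=\si\Phi'(\si)-\Phi(\si)$, so that $0\le\Psi\le\frac32\si^2$. We have
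$$
\frac d{dt}\int\frac{\Phi(\si)}a=-\int\Phi''\si_xu_t=-\int\Phi''\si_x^2+\int\frac ua\,\p_x\Psi(\si)-\int\Phi'P_{xx}.
$$
Integrating by parts on $(0,d)$ and on $(d,\ell)$, we write the last two terms as
$$
(\nu^{-1}-1)\,u(d)\Psi(\si(d))+\int\frac{2\si\Phi-\si^2\Phi'}{2a^2}+\int\Phi'(u^2-P).
$$
By \eqref{boot}, $|u(d)|\le2m$. By the trace inequality,
$$
3m\,\si(d)^2\le\tfrac12\|\si_x\|_2^2+Cm^2\int_d^{d+1/m}\si^2 .
$$
Since also $\|\si\|_1\le C\sqrt{\nu Y}$, we obtain
\begin{equation}\label{ent}
\frac d{dt}\int\frac{\Phi(\si)}a+\frac12\|\si_x\|_2^2\le Cm^2\int_d^{d+1/m}\si^2+\int\frac{2\si\Phi-\si^2\Phi'}{2a^2}+CE\sqrt{\nu Y}.
\end{equation}

First take $\Phi=\si^2$, and recall that $\si=q$ for $x>d$. As long as $\nu Y\le m^4$, \eqref{ent} and \eqref{m} give
\begin{equation}\label{Y}
Y'+\frac12\|\si_x\|_2^2\le\frac Cd\,m^2m',\qquad Y\le\frac{C}d\,m^3 .
\end{equation}
For large $m_0$ the second bound implies $\nu Y<m^4$. So \eqref{Y} holds on all of $[0,t^*]$. Enlarging $m_0$, we also have $E\sqrt{\nu Y}\le m^5$.

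\begin{lemma}\label{sat}
There is $\Lambda=\Lambda(L)$ such that $m\le\Lambda n$, provided that $d$ is small enough in terms of $L$.
\end{lemma}

\begin{proof}
Fix $t$, let $t_1$ attain the maximum in \eqref{n}, and put $m_1=m(t_1)$. Then $m_1\le n(t)$ and $t-t_1\le m_1^{-2}/(2\beta)$. It suffices to show that $m(t)\le\Lambda m_1$. In \eqref{ent} take
$$
\Phi(\si)=\si^2\theta(\si/m_1^2),\qquad\theta(s)=1+c_0\int_0^s(1+\tau^2)^{-3/4}d\tau .
$$
Here $c_0>0$ is a small absolute constant, for which $1\le\Phi''\le3$. With $s=\si/m_1^2$,
$$
2\si\Phi-\si^2\Phi'=-c_0m_1^6\,s^4(1+s^2)^{-3/4}\le0 .
$$
For large $|s|$ this term dominates $m^2\si^2$. So while $m_1\le m\le\Lambda m_1$, the first two integrands on the right of \eqref{ent} sum to at most $C(\Lambda)m_1^6$ on $(d,d+1/m)$. Elsewhere their sum is nonpositive. The right side of \eqref{ent} is then at most $C(\Lambda)m_1^5$.

Therefore, on the part of $[t_1,t]$ where $m\le\Lambda m_1$,
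$$
Y\le3Y(t_1)+C(\Lambda)m_1^3\le\big(C/d+C(\Lambda)\big)m_1^3 .
$$
By \eqref{m}, on the same interval $m\le(C_1+d\,C(\Lambda))m_1$, where $C_1$ depends only on $L$. Choose $\Lambda=C_1+2$, and then $d$ with $d\,C(\Lambda)\le1$. With this choice $m$ cannot reach $\Lambda m_1$.
\end{proof}

From now on $d$ is fixed. Constants may depend on $d$, but not on $\nu$ or $m_0$.

\subsection{A lower barrier}
For $0\le s\le\ell-d$, let $w(t,s)=u(t,d+s)+m(t)$. By \eqref{force} and \eqref{m},
\begin{equation}\label{w}
w_t+(w-m)w_s-w_{ss}\ge\frac12\int_0^sw_s^2-Km's .
\end{equation}
All the terms are continuous for $t>0$ and $0<s<\ell-d$, by Lemma \ref{loc} and the equation. We claim that
\begin{equation}\label{bar}
w>\underline w:=n\Big(\vp(ns)-\frac1{50}\Big)-Kms,\qquad\text{where }\vp(\xi)=\frac14(1-e^{-\xi/2}).
\end{equation}
This holds at $t=0$ by the choice of $u_0$, since $\vp(\xi)\le\min(\xi/8,1/4)$. It holds at $s=0$ by \eqref{boot}, and at $s=\ell-d$ because $w=m$ there.

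Suppose that $w\ge\underline w$ for all $s$ at some time. For large $m_0$, \eqref{boot} and Lemma \ref{sat} then give
$$
w(1/n)-w(0)\ge(\vp(1)-0.03)n-K\Lambda\ge n/20 .
$$
Consequently, at such a time,
\begin{equation}\label{layer}
\int_0^{1/n}w_s^2\ge\frac{n^3}{400}.
\end{equation}

If \eqref{bar} fails, consider the first time of contact and a contact point $s$, which is interior. There $w=\underline w$, $w_s=\underline w_s$ and $w_{ss}\ge\underline w_{ss}$. Backward difference quotients give $w_t\le\beta n^3-Km's$, since $|\vp+\xi\vp'-\frac1{50}|\le1$. Using $\underline w-m\le-\frac34n$ and $\vp''=-\frac12\vp'$, we also find
$$
(w-m)w_s-w_{ss}\le-\tfrac14n^3\vp'(ns)+Cm^2 .
$$
Inserting these bounds in \eqref{w}, we get
$$
\frac14\vp'(ns)+\frac1{2n^3}\int_0^sw_s^2\le\beta+\frac C{m_0}.
$$
If $ns\le1$, the first term on the left exceeds $1/100$. If $ns\ge1$, the second is at least $1/800$, by \eqref{layer}. Both are impossible for large $m_0$, and \eqref{bar} is proved.

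Thus \eqref{layer} holds on $[0,t^*]$. By \eqref{m} and Lemma \ref{sat},
\begin{equation}\label{ode}
m'\ge c\,m^3 .
\end{equation}

\subsection{Conclusion of the argument}
Multiply the first inequality in \eqref{Y} by the decreasing function $m^{-5/2}$ and integrate. Using also \eqref{ode}, we get
$$
\int_0^t\big(m^{-5/2}\|\si_x\|_2^2+m^{5/2}\big)\le Cm(t)^{1/2}.
$$
By \eqref{sup} and \eqref{Y}, $\|uq\|_2\le Cm^{5/2}$. Hence
\begin{equation}\label{L2}
\int_0^t\|\si_x-uq\|_2\le Cm(t)^{1/2}.
\end{equation}

Fix $t$, and let $\lambda=\sqrt\nu/m(t)$ and $I=(d-\lambda,d)$. For large $m_0$ we have $\lambda\le\min(d/2,1/\nu)$. On $I$, the function $u+m$ vanishes initially and satisfies
$$
\p_t(u+m)=(\si_x-uq)+(m'-P_x).
$$
By \eqref{force}, at every time in $[0,t]$ and on $I$,
$$
|m'-P_x|\le d\|u\|_\infty^2+Y/\nu+\lambda\|P\|_\infty\le Cm^3/\nu,
$$
provided that $m_0\ge\nu$. By \eqref{ode}, the time integral of this bound is at most $Cm(t)/\nu$. Together with \eqref{L2}, this gives at time $t$
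$$
\frac1\lambda\int_I|u+m|\le C\lambda^{-1/2}m^{1/2}+Cm/\nu\le C\nu^{-1/4}m .
$$
The oscillation of $u(t)$ on $I$ is at most $(\lambda Y/\nu)^{1/2}\le C\nu^{-1/4}m$. Therefore
$$
|u(t,d)+m(t)|\le C\nu^{-1/4}n(t)\le\frac{n(t)}{200}
$$
if $\nu\ge\nu_0(L)$. This improves \eqref{boot}. By continuity, \eqref{boot} and \eqref{ode} hold on all of $[0,T^*)$. Since $m$ is finite there, $T^*\le Cm_0^{-2}$. Theorem \ref{th3} now follows from Lemma \ref{loc}.

\section{Attractors on the whole line}\label{s6}

\subsection{Proof of Theorem \ref{th4}(i)}
Under either hypothesis there are $c,C,R>0$ such that
\begin{equation}\label{gar}
B(f):=\int\big(af_x^2+a'ff_x+(a+\mu)f^2\big)\ge c\|f\|_{H^1}^2-C\int_{-R}^Rf^2 .
\end{equation}
In the first case, the integrand is at least $a(|f_x|-|f|)^2+\mu f^2$ for $|x|>R$. In the second, we use $\int a'ff_x=-\frac12\int a''f^2$.

For $u\in H^2$ we have $uF(u)+q\,\p_xF(u)=\frac12\p_x[u(q^2+2P)]$. So for a smooth cutoff $\chi$,
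\begin{equation}\label{cut}
\begin{aligned}
&\frac12\frac d{dt}\int\chi^2(u^2+q^2)+B(\chi q)+\mu\int\chi^2u^2=\int g\big(\chi^2u-(\chi^2q)_x\big)\\
&\qquad+\int\chi\chi'\big[u(q^2+2P)-2auq-a'q^2\big]+\int a\chi'^2q^2 .
\end{aligned}
\end{equation}
Take $\chi=1$. Use \eqref{gar} and the inequality $\int_{-R}^Rq^2\le\tau\|q_x\|_2^2+C_\tau\int_{-R}^Ru^2$ with $\tau$ small. For $E=\|u\|_{H^1}^2$ we obtain
$$
E'\le-2c_1E+C_1\int_{-R}^Ru^2+C .
$$
We remove the local term by the background function method of \cite{NST}. Choose $\vp\in C_0^\infty(\R)$ with $\vp'\ge2C_1$ on $[-R,R]$ and $\vp'\ge-c_1/2$ everywhere. Since $P\ge0$ and $\int(\frac12u^2+P)\le\frac32E$,
\begin{align*}
\frac d{dt}\int\vp u&=\int\vp'\big(\tfrac12u^2+P-aq\big)+\int\vp(g-\mu u)\\
&\ge C_1\int_{-R}^Ru^2-\frac34c_1E-C(1+\sqrt E).
\end{align*}
Thus $W=E-\int\vp u$ satisfies $W'\le-c_1W+C$. This gives global existence and a bounded absorbing set in $H^1$. By Lemma \ref{loc}, there is also one in $H^2$.

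As in \cite{SS}, it remains to estimate the tails. Let $N>\max(R,1)$. Take $0\le\chi\le1$ with $\chi=0$ for $|x|\le N$, $\chi=1$ for $|x|\ge2N$, and $|\chi'|\le C/N$. For orbits that stay in the absorbing set, \eqref{gar} and \eqref{cut} give
$$
\frac d{dt}\int\chi^2(u^2+q^2)+c\int\chi^2(u^2+q^2)\le\frac CN+C\int_{|x|>N}g^2 .
$$
So the $H^1$ tails are uniformly small for large $N$ and $t$. With the $H^2$ bound, this proves asymptotic compactness, and (i) follows.

\subsection{Proof of Theorem \ref{th4}(ii)}
We let $a$ have narrow, widely separated wells, and attach a steady pulse to each well in an arbitrary finite set. This is in the spirit of the anti-continuum limit of \cite{MA}.

Fix $0\le\rho\in C_0^\infty(-1,1)$ with $\int\rho^2=1$. For small $h>0$, put $x_j=j/h$ and
$$
a=\frac1{1+b},\qquad b(x)=h^{-3/4}\sum_{j\in\mathbf Z}\rho\Big(\frac{x-x_j}h\Big).
$$
The integral of $b$ over a period is $O(h^{1/4})$. On the other hand, $\pi:=h^{1/2}b^2=\sum_j\pi_j$, where $\pi_j$ is a probability density supported within distance $h$ of $x_j$.

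Let $G_\mu=e^{-\sqrt\mu|x|}/(2\sqrt\mu)$ be the kernel of $(\mu-\p_x^2)^{-1}$. For $v=(s,w)$, define
\begin{gather*}
Q=h^{1/2}\Big[\tfrac12w^2+G_1*\big(w^2+\tfrac12(1+b)^2s^2\big)\Big],\\
Tv=\big(Q-\mu G_\mu*(Q+bs),\ -G_\mu'*(Q+bs)\big).
\end{gather*}
A continuous, exponentially decaying fixed point of $T$ satisfies $w'=(1+b)s$ and $s'=Q'+\mu w$. Then $u=h^{1/2}w\in H^1$ has $au'=h^{1/2}s$ and $\frac12u^2+P=h^{1/2}Q$. So $u$ is a steady state.

Let $J\subset\mathbf Z$ be finite and nonempty, and put
$$
\lambda=\tfrac12\min(1,\sqrt\mu),\qquad\omega(x)=\exp\big(-\lambda\min_{j\in J}|x-x_j|\big).
$$
We work with continuous pairs $v$, in the norm $\sup|v|/\omega$. Below, $O(\cdot)$ and $o(1)$ refer to $h\to0$ and are uniform in $J$. Let
$$
\mathbf K=(K,\widetilde K)=\tfrac12\big(G_1-\mu G_\mu*G_1,\ -G_\mu'*G_1\big),\qquad\gamma=\frac1{K(0)}=4(1+\sqrt\mu).
$$
The kernels $G_1,G_\mu,G_\mu',\mathbf K,\mathbf K'$ are all $O(e^{-3\lambda|x|/2})$. Also $\omega\le1$ and $\omega(y)\le e^{\lambda|x-y|}\omega(x)$. Hence
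$$
Tv=\mathbf K*(\pi s^2)+T_1v,
$$
where the first term is a quadratic map of norm $O(1)$, and $T_1$ is a sum of linear and quadratic maps of norm $O(h^{1/4})$.

Take $v_0=(s_0,w_0)=\gamma^2\sum_{j\in J}\mathbf K(\cdot-x_j)$, which has norm $O(1)$. On the support of $\pi_j$, we have $s_0=\gamma+o(1)$ if $j\in J$, and $s_0=o(1)$ otherwise. It follows that $Tv_0=v_0+o(1)$ and $DT(v_0)=\Pi+o(1)$, where
$$
\Pi v=2\gamma\sum_{j\in J}\Big(\int\pi_js\Big)\mathbf K(\cdot-x_j).
$$
Since $\gamma K(0)=1$, we have $\Pi^2=2\Pi+o(1)$, that is, $(I-\Pi)^2=I+o(1)$. In particular $I-\Pi$ is invertible.

The map $v\mapsto v-(I-\Pi)(v-Tv)$ therefore moves $v_0$ by $o(1)$, and its derivative is $o(1)+O(\|v-v_0\|)$. By the contraction principle, $T$ has a fixed point $v=v_0+o(1)$. Fix one small $h$ that works for all $J$. The corresponding steady states satisfy
$$
\|u'\|_2^2\ge h\int b^2s^2=h^{1/2}\int\pi s^2\ge\tfrac12h^{1/2}\gamma^2|J| .
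$$
They are unbounded in $H^1$, because $|J|$ is arbitrary. A global attractor would contain all of them, so none exists.

\end{document}
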